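\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}
\title{Limit measures and periodic points of solvable cellular automata.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a cellular automaton solvable if it consists of finitely many layers,
each following an affine rule whose coefficients are read from the layers
below. Every automaton defined by a word over a finite solvable group is of
this kind. In any dimension, surjective solvable automata have dense periodic
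points. The main theorem extends Lind's theorem to linear rules whose
coefficients vary in space and time under the control of an arbitrary cellular
automaton: unless such a rule carries a positive density of information
without spreading it, it drives Gibbs measures to the uniform measure. It
follows that every positively expansive solvable automaton randomizes every
Markov measure of full support.
\end{abstract}

\section{Introduction.}

Two basic problems on cellular automata (CA) are solved only for special
families. One is to decide whether the images of a simple measure converge in
Ces\`aro mean, and to find the limit. The other is whether a surjective CA must
have dense periodic points. Blanchard and Tisseur \cite{BT} solved both for
automata with equicontinuity points. We take up both for a family of nonlinear
automata which reaches the opposite end of K\r{u}rka's classification
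\cite{Ku}, that of positively expansive CA.

The convergence theorem of \cite{BT} was carried further in \cite{Ti,GR,SS}.
For sensitive automata the model is the theorem of Miyamoto \cite{Mi} and Lind
\cite{Li}: addition modulo $2$ sends nondegenerate Bernoulli measures to the
uniform measure in Ces\`aro mean. Ferrari, Maass, Mart\'{\i}nez and Ney
\cite{FMMN} and Pivato and Yassawi \cite{PY} extended it to many more linear
rules and measures. Hellouin de Menibus, Salo and Theyssier \cite{HST} showed
that a one--dimensional abelian CA behaves in this way exactly when it has no
soliton. Moore \cite{Mo} observed that a CA defined over a solvable group
splits into linear layers, and Pivato \cite{Pi} used such a splitting to prove
randomization for multiplicative CA over nilpotent groups.

These randomization theorems rest on the self--similarity of the powers of a
linear rule with \emph{constant} coefficients. Over a solvable group that is
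not nilpotent, the coefficients of a layer are in general produced by the
lower layers. They change from site to site and from step to step, and
self--similarity is lost. We replace it by a count of dimensions, averaged over
scales. The count needs no information about the automaton that produces the
coefficients, and no permutivity.

Density of periodic points is known for closing CA \cite{BK}, for surjective CA
with equicontinuity points \cite{BT}, and for surjective CA that are group
homomorphisms \cite{BK,BeK}. It is conjectured in general \cite{BL}. We do not
settle this conjecture, nor do we prove randomization for all positively
expansive CA. We prove both statements for solvable automata.

Section 2 defines affine extensions and solvable automata. Section 3 starts
with periodic points (Theorem \ref{dense}), where a short reduction to known
results is enough. It goes on with the key estimate on linear forms
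(Proposition \ref{key}) and the main theorem (Theorem \ref{main}), both valid
in any dimension. We then check the hypothesis of the main theorem for
positively expansive automata (Theorem \ref{exp}), and show that it is
necessary and sufficient for linear CA. Examples and questions close the paper.

\section{Definitions and background.}

\subsection{Cellular automata and measures.}

Let $A$ be a finite alphabet and $d\ge1$. We give $A^{\ZZ^d}$ its usual
ultrametric $\dist$ and the shifts $\sigma^i$, $i\in\ZZ^d$, and we put
$Q_a=\{0,\dots,a-1\}^d$. A CA is a continuous self--map $F$ that commutes with
the shifts. By the Garden of Eden theorem of Moore and Myhill, $F$ is onto if
and only if it is \emph{pre--injective}, that is, two distinct points that
differ at finitely many sites have distinct images. A point is \emph{jointly
periodic} if it is $F$--periodic and has a finite shift orbit.

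Let $d=1$. A map is \emph{right closing} (resp.\ \emph{left closing}) if it
never identifies two distinct points that agree on a left (resp.\ right)
half--line. A CA is \emph{positively expansive} if there is $\delta>0$ such
that $\sup_{n\ge0}\dist(F^nx,F^nx')\le\delta$ implies $x=x'$. We use two
classical facts. A positively expansive CA is onto, open, and conjugate to a
one--sided subshift of finite type \cite{Ku,Na}. An open CA is locally
injective \cite{He}.

The uniform Bernoulli measure on any full shift is denoted by $\lambda$. By a
\emph{Gibbs measure} we mean a shift--invariant Gibbs measure of a
shift--invariant, real--valued interaction of finite range. Bernoulli measures
of full support are Gibbs, and so are stationary Markov chains of any order
with full support.

Two sequences of measures $(\mu_n)$ and $(\mu'_n)$ are \emph{asymptotic in
density} if for every continuous function $f$
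$$
\lim_{N\to\infty}\frac1N\sum_{n<N}\Big|\int f\,d\mu_n-\int f\,d\mu'_n\Big|=0 .
$$
We say that $F$ \emph{randomizes} $\mu$ if $(F^n\mu)$ is asymptotic in density
to the constant sequence $\lambda$. In that case $F^n\mu\to\lambda$ along a set
of times of density $1$, hence also in Ces\`aro mean.

\subsection{Affine extensions and solvable automata.}

\begin{defi}
Let $G$ be a CA on $B^{\ZZ^d}$ and let $V=\FF_p^k$, with $p$ prime. An
\emph{affine extension} of $G$ is a CA on $(B\times V)^{\ZZ^d}$ of the form
$$
F(b,y)=\big(G(b),\,L_by+c(b)\big),\qquad
(L_by)_i=\sum_{j\in[-r,r]^d}M_j(\sigma^ib)\,y_{i+j},
$$
where the $k\times k$ matrices $M_j(b)$ depend on finitely many coordinates of
$b$, and $c$ is a block map. The family $L=(L_b)$ is the \emph{layer} of the
extension. It is \emph{onto} if every $L_b$ is onto.

A CA is \emph{solvable} if, up to renaming its letters, it is obtained from the
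CA on one letter by finitely many successive affine extensions.
\end{defi}

A CA whose alphabet is a finite group $\Gamma$ is \emph{polynomial} if $F(x)_0$
is a product, in any order and with any repetitions, of constants and of
factors $x_j^{\pm1}$. The following observation goes back to \cite{Mo,Pi}.

\begin{lem}
A polynomial CA over a finite solvable group is solvable.
\end{lem}

\begin{proof}
A minimal normal subgroup $V$ of $\Gamma$ is isomorphic to some $\FF_p^k$.
Choose a section $s\colon\Gamma/V\to\Gamma$ and write $x_j=y_js(b_j)$ with
$y_j\in V$. In the product that defines $F(x)_0$, move every $y_j^{\pm1}$ to
the left. Since $V$ is abelian, this conjugates it by an element that depends
only on $b$. Thus $F$ is an affine extension of a polynomial CA over
$\Gamma/V$, and we conclude by induction on $|\Gamma|$.
\end{proof}

A \emph{form} is a linear map $\ell(y)=\sum_i\ell_i(y_i)$ from $V^{\ZZ^d}$ to
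$\FF_p$ with finitely many $\ell_i\ne0$. The set of these sites $i$ is its
\emph{support}, and their number $|\ell|$ is its \emph{weight}. The image of
$L_b$ is a closed subspace, so $L_b$ is onto if and only if
$\ell\circ L_b\neq0$ for every form $\ell\ne0$.

\begin{lem}\label{onto}
If an affine extension $F$ of $G$ is onto, so are $G$ and the layer.
\end{lem}

\begin{proof}
The claim for $G$ is clear. When $b$ has a finite shift orbit, $L_b$ becomes a
CA after grouping sites into cubes. It is pre--injective because $F$ is, so it
is onto. An identity $\ell\circ L_b=0$ involves finitely many coordinates of
$b$, so if it held for some $b$ it would hold for one with a finite shift
orbit.
\end{proof}

Let $L$ be onto and put $L_b^t=L_{G^{t-1}b}\circ\dots\circ L_b$. For a finite
set $I\subset\ZZ^d$ define
$$
E_b(t,I)=\{\ell\circ L^t_b:\ \ell\text{ is a form supported in }I\}.
$$
This is the space of linear observations that can be made in $I$ at time $t$,
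expressed in the initial coordinates. The following properties are immediate.
\begin{itemize}
\item[(E1)] $E_b(t,I)=\bigoplus_{i\in I}E_b(t,\{i\})$, and its dimension is
$k|I|$.
\item[(E2)] $E_b(t+s,I)\subset E_b(t,I+[-rs,rs]^d)$.
\item[(E3)] The injective map $\ell\mapsto\ell\circ L_b^t$ sends
$E_{G^tb}(s,I)$ onto $E_b(t+s,I)$.
\end{itemize}

\begin{defi}
Let $\nu$ be a probability measure on $B^{\ZZ^d}$, invariant under $G$ and the
shifts. An onto layer is \emph{dispersive for} $\nu$ if there is an integer
$q\ge1$ such that, for each fixed $j\in\ZZ^d$,
$$
\int\dim\big(E_b(0,Q_a)\cap E_b(qa,\,aj+Q_a)\big)\,d\nu(b)=o(a^d)
\qquad(a\to\infty).
$$
\end{defi}

Up to a factor $\log p$, the integrand is the mutual information, for fixed $b$
and uniform $y$, between a cube at time $0$ and a cube of the same size at time
$qa$. The identity and the shifts are not dispersive.

The condition on initial measures is a conditional version of the harmonic
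mixing of \cite{PY}. Write $e(u)=\exp(2\pi\mathrm{i}u/p)$ for $u\in\FF_p$.

\begin{defi}
A shift--invariant probability measure $\mu$ on $(B\times V)^{\ZZ^d}$ is
\emph{noisy} if there is a sequence $\varepsilon(w)$ decreasing to $0$ such
that, for every form $\ell$, the conditional expectation of $e(\ell(y))$ given
$b$ has modulus at most $\varepsilon(|\ell|)$ almost surely.
\end{defi}

\begin{lem}\label{noisy}
For any finite alphabet $C$, the projection to $(B\times V)^{\ZZ^d}$ of a Gibbs
measure on $(B\times V\times C)^{\ZZ^d}$ is noisy. So is the product of any
shift--invariant measure on $B^{\ZZ^d}$ with a Gibbs measure on $V^{\ZZ^d}$.
\end{lem}

\begin{proof}
Let $R$ be the range of the interaction. The support of $\ell$ contains a set
$D$ of at least $|\ell|/(2R+1)^d$ sites at mutual distances greater than $R$.
Condition on everything except $(y_i)_{i\in D}$. These variables become
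independent, and each takes every value with probability at least some fixed
$\eta>0$. The conditional expectation of $e(\ell(y))$ therefore has modulus at
most $(1-\eta)^{|D|}$.
\end{proof}

\section{Results.}

\subsection{Dense periodic points.}

\begin{pro}\label{ext}
Let $F(b,y)=(G(b),\Phi_b(y))$ be a surjective CA, and suppose that the jointly
periodic points of $G$ are dense. Assume that $F$ is an affine extension of
$G$, or that $d=1$ and the maps $\Phi_b$ are all right closing or all left
closing. Then the jointly periodic points of $F$ are dense.
\end{pro}

\begin{proof}
Let $b$ be fixed by $G^n$ and by the shifts in $a\ZZ^d$, and write
$F^n(b,y)=(b,\Psi(y))$. After grouping sites into cubes of side $a$, the map
$\Psi$ is a CA. It is pre--injective, hence onto. If $y$ is jointly periodic
for $\Psi$, then $(b,y)$ is jointly periodic for $F$. So it suffices to show
that such points $y$ are dense.

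In the closing case $\Psi$ is closing, and this is the theorem of Boyle and
Kitchens \cite{BK}. In the affine case $\Psi(y)=My+\Psi(0)$ with $M$ a
surjective linear CA. The jointly periodic points of a surjective CA that is a
group homomorphism are dense, in any dimension \cite{BeK}. The $\Psi$--orbit of
$0$ consists of constant configurations, so it contains a jointly periodic
point $y_0$. Since $\Psi^s(y_0+y)=\Psi^s(y_0)+M^sy$, the point $y_0+y$ is
jointly periodic for $\Psi$ whenever $y$ is jointly periodic for $M$.
\end{proof}

Induction on the number of layers gives the following.

\begin{thm}\label{dense}
In any dimension, a surjective solvable CA has dense jointly periodic points.
This holds in particular for every surjective polynomial CA over a finite
solvable group.
\end{thm}

Over a finite nonabelian simple group every local rule is polynomial
\cite{MR}. Removing the word ``solvable'' would thus amount to proving the full
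conjecture for such alphabets.

\subsection{The weight of linear forms.}

Fix an onto layer over $G$, and integers $m,w\ge1$. Let $W_b(t,i)$ be the space
spanned by the forms of weight at most $w$ in $E_b(t,i+Q_m)$. It is nonzero
when some local observation at time $t$ depends on at most $w$ initial sites.
Nothing is assumed about the positions of these sites.

\begin{pro}\label{key}
Let $\beta$ be a shift--invariant probability measure on $B^{\ZZ^d}$. Suppose
that the layer is dispersive for every limit point of
$\frac1N\sum_{t<N}G^t\beta$. Then
$$
\lim_{N\to\infty}\frac1N\sum_{t<N}\beta\{b:\ W_b(t,0)\ne0\}=0 .
$$
\end{pro}

The idea is the following. The observations in a space--time box of side $a$
span only $O(a^d)$ dimensions, so those of small weight involve only $O(a^d)$
initial sites. At a typical scale, two distant times then use the same initial
sites and span the same space, while disjoint cubes at one time use disjoint
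sites. That space therefore splits along two partitions of the initial sites.
It must split along their common refinement, and this contradicts
dispersiveness. Averaging over scales to gain homogeneity is a device familiar
from the work of Furstenberg and of Hochman and Shmerkin \cite{HS}.

\begin{proof}
Suppose that the averages tend to $\delta>0$ along a subsequence. Fix a
nonprincipal ultrafilter $\omega$ on $\NN$ that contains this subsequence. For
a bounded measurable function $X(b,t)$ put
$$
\EE X=\lim_{N\to\omega}\frac1N\sum_{t<N}\int X(b,t)\,d\beta(b).
$$
Let $\nu$ be the limit along $\omega$ of $\frac1N\sum_{t<N}G^t\beta$, and let
$q$ be given by dispersiveness for $\nu$.

For a finite set $R\subset\NN\times\ZZ^d$ let
$$
U(R)=\sum_{(s,i)\in R}W_b(t+s,i),
$$
and let $\Sigma(R)$ be the union of the supports of the forms in $U(R)$. Both
are functions of $(b,t)$. The dimensions and cardinalities considered below are
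built from finitely many of them. Their means $\EE$ do not change when all the
sets $R$ involved are translated by one vector of $\NN\times\ZZ^d$.

The space $U(R)$ has a basis of forms of weight at most $w$, so
$|\Sigma(R)|\le w\dim U(R)$. For $R=[0,h)\times Q_a$ with $h\ge1$, properties
(E1) and (E2) give
\begin{equation}\label{bounds}
\dim U(R)\le k(a+m+2rh)^d,\qquad
\EE\dim U(R)\ge\delta\lfloor a/m\rfloor^d .
\end{equation}

\medskip
\noindent\emph{Averaging over scales.}
From now on $a$ is a large power of $2$. For a quantity $X_a=O(a^d)$ put
$$
\MM X=\lim_{n\to\omega}\frac1n\sum_{u=n}^{2n-1}2^{-ud}\,\EE X_{2^u}.
$$
Replacing $X_a$ by $X_{2a}$ multiplies $\MM X$ by $2^d$. For $v\in\NN$ set
$$
\varphi(v)=\MM\dim U\big([0,2^{-v}a)\times Q_a\big),\qquad
\psi(v)=\MM\big|\Sigma\big([0,2^{-v}a)\times Q_a\big)\big| .
$$
Both sequences are finite and non--increasing. Call their limits $H$ and $S$.
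By (\ref{bounds}), $H\ge\delta m^{-d}>0$. When $X$ also depends on $v$ and is
$O(a^d)$ uniformly in $v$, put
$$
\langle X\rangle=\lim_{v\to\omega}\MM X .
$$
This is a positive linear functional. We call $X\ge0$ \emph{negligible} if
$\langle X\rangle=0$.

Consider two thin slabs, cut into the blocks
$$
R_i=[0,2^{-v}a)\times(ai+Q_a),\qquad R'_i=(qa,0)+R_i\qquad(i\in\ZZ^d).
$$
Write $U_i,\Sigma_i$ and $U'_i,\Sigma'_i$ for the corresponding spaces and
sets. For finite $I$ put $U_I=\sum_{i\in I}U_i$ and
$\Sigma_I=\bigcup_{i\in I}\Sigma_i$, and likewise with primes. We have
$\langle\dim U_i\rangle=\langle\dim U'_i\rangle=H$ and
$\langle|\Sigma_i|\rangle=\langle|\Sigma'_i|\rangle=S$.

Let $K=2^f$. The union of the $R_i$, $i\in Q_K$, is the block $R_0$ with
parameters $Ka$ and $v+f$. Hence
\begin{equation}\label{one}
\langle|\Sigma_{Q_K}|\rangle=\langle|\Sigma'_{Q_K}|\rangle=K^dS .
\end{equation}
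Fix $g$ with $2^g\ge q+1$ and let $f\ge g$. All the blocks $R_i$ and $R'_i$
with $i\in Q_K$ lie in $[0,2^ga)\times Q_{Ka}$. So, as $K\to\infty$,
\begin{align}
\langle|\Sigma_{Q_K}\cup\Sigma'_{Q_K}|\rangle
&\le K^d\psi(f-g)=K^d(S+o(1)),\label{twoS}\\
\langle\dim(U_{Q_K}+U'_{Q_K})\rangle
&\le K^d\varphi(f-g)=K^d(H+o(1)).\label{twoH}
\end{align}
Steps 1 to 3 use only these facts and invariance under spatial translations.
Their conclusions therefore remain true when the two slabs are exchanged.

\medskip
\noindent\emph{Step 1: the two slabs partition the same set of sites.}
For distinct $i,i'\in Q_K$ we have
$|\Sigma_i\cap\Sigma_{i'}|\le\sum_{l\in Q_K}|\Sigma_l|-|\Sigma_{Q_K}|$. By
(\ref{one}) and translation invariance,
\begin{equation}\label{disj}
|\Sigma_i\cap\Sigma_{i'}|\ \text{ and }\ |\Sigma'_i\cap\Sigma'_{i'}|
\ \text{ are negligible whenever }i\ne i'.
\end{equation}
For finite $J\subset\ZZ^d$ put
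$\alpha(J)=\langle|\Sigma_0\setminus\Sigma'_J|\rangle$, which does not increase
with $J$. From (\ref{one}) and (\ref{disj}) we get
$$
\langle|\Sigma_{Q_K}\cup\Sigma'_{Q_K}|\rangle
=K^dS+\sum_{i\in Q_K}\alpha(Q_K-i)\ge K^d\big(S+\inf_J\alpha(J)\big).
$$
Comparison with (\ref{twoS}) shows that $\inf_J\alpha(J)=0$.

\medskip
\noindent\emph{Step 2: the two slabs span the same space.}
For spaces of forms $X,Y$ put
$$
D(X\,|\,Y)=\langle\dim(X+Y)-\dim Y\rangle=\langle\dim X-\dim(X\cap Y)\rangle .
$$
We claim that for every finite $J\ni0$
\begin{equation}\label{span}
D(U_0\,|\,U'_J)\le k\,\alpha(J).
\end{equation}

If spaces $X_1,\dots,X_n$ are supported in sets $T_1,\dots,T_n$, then
$$
\dim\sum_lX_l\ \ge\ \sum_l\dim X_l-k\sum_{l\ne l'}|T_l\cap T_{l'}| .
$$
To see this, keep in each $X_l$ only the forms that vanish on the overlaps.
Thus $\langle\dim\rangle$ is additive on spaces whose supports have negligible
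overlaps.

Let $\widetilde U_i$ be the space of forms in $U_i$ that are supported in
$\Sigma'_{i+J}$. Its codimension in $U_i$ is at most
$k|\Sigma_i\setminus\Sigma'_{i+J}|$. For large $K$ choose $I\subset Q_K$ such
that the sets $i+J$, $i\in I$, are disjoint subsets of $Q_K$ and
$|I|\ge\gamma K^d$, where $\gamma>0$ depends only on $J$. Consider the spaces
$\widetilde U_i+U'_{i+J}$ for $i\in I$, together with the spaces $U'_l$ for
$l\in Q_K\setminus(I+J)$. By (\ref{disj}) their supports have negligible
overlaps. Therefore
$$
\langle\dim(U_{Q_K}+U'_{Q_K})\rangle\ \ge\ K^dH+|I|\,D(\widetilde U_0\,|\,U'_J).
$$
Comparison with (\ref{twoH}) gives $D(\widetilde U_0\,|\,U'_J)=0$, and
(\ref{span}) follows.

\medskip
\noindent\emph{Step 3: the common refinement.}
Let $P_i$ (resp.\ $P'_j$) be the linear map that sets to zero the coefficients
of a form outside $\Sigma_i$ (resp.\ $\Sigma'_j$). For any linear map $P$,
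$$
D(PX\,|\,PY)\le D(X\,|\,Y),\qquad D(X\,|\,Z)\le D(X\,|\,Y)+D(Y\,|\,Z).
$$
Fix $j$ and put $X_j=P'_jU_0$. The map $P'_j$ is the identity on $U'_j$, and
$\dim P'_jU'_l$ is negligible for $l\ne j$ by (\ref{disj}). So
$D(P'_jU'_J\,|\,U'_j)=0$ for every finite $J$. With (\ref{span}) this gives
$D(X_j\,|\,U'_j)\le k\alpha(J)$ for every finite $J\ni0$, whence
$$
D(X_j\,|\,U'_j)=0 .
$$
Exchanging the slabs and translating, we also get $D(P_0U'_j\,|\,U_0)=0$. The
forms in $X_j$ are supported in $\Sigma_0$, so $X_j=P_0X_j$ and
$$
D(X_j\,|\,U_0)\le D(P_0X_j\,|\,P_0U'_j)+D(P_0U'_j\,|\,U_0)=0 .
$$
It follows that $\langle\dim(U_0\cap U'_j)\rangle\ge\langle\dim X_j\rangle$.
The map $\ell\mapsto(P'_j\ell)_{j\in J}$ is injective on $\widetilde U_0$, so
$$
\sum_{j\in J}\langle\dim(U_0\cap U'_j)\rangle\ \ge\
\langle\dim\widetilde U_0\rangle\ \ge\ H-k\alpha(J).
$$
The right side is positive for large $J$. Hence there is $j$ such that
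$\dim(U_0\cap U'_j)$ is not negligible.

\medskip
\noindent\emph{Step 4: the contradiction.}
By (E2), $U_0\subset E_b(t,Q)$ and $U'_j\subset E_b(t+qa,aj+Q)$, where $Q$ is
the cube $Q_a$ enlarged by $m+r2^{-v}a$ on every side. Replacing $Q$ by $Q_a$
changes each dimension by $O(2^{-v}a^d+a^{d-1})$, which is negligible. Put
$$
\Delta_a(b)=\dim\big(E_b(0,Q_a)\cap E_b(qa,aj+Q_a)\big).
$$
By (E3), $\langle\dim(U_0\cap U'_j)\rangle\le\MM\,\Delta_a(G^tb)$. The function
$\Delta_a$ is continuous, so
$\EE\,\Delta_a(G^tb)=\int\Delta_a\,d\nu=o(a^d)$ by dispersiveness. Thus
$\dim(U_0\cap U'_j)$ is negligible, contrary to Step 3.
\end{proof}

\subsection{Ces\`aro mean convergence of measures.}

\begin{thm}\label{main}
Let $G$ be any CA on $B^{\ZZ^d}$ and let $F$ be an affine extension of $G$ with
an onto layer. Let $\mu$ be a noisy measure with marginal $\beta$ on
$B^{\ZZ^d}$. Suppose that the layer is dispersive for every limit point of
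$\frac1N\sum_{t<N}G^t\beta$. Then the sequences $F^n\mu$ and
$G^n\beta\times\lambda$ are asymptotic in density.
\end{thm}

\begin{proof}
The functions $f(b,y)=g(b)\,e(\ell(y))$, with $g$ continuous, $|g|\le1$ and
$\ell$ a form, span a dense space of continuous functions. It is enough to test
on them. If $\ell=0$, the two measures give $f$ the same integral.

Let $\ell\ne0$, with support in $i+Q_m$. Then $f$ has integral $0$ for
$G^n\beta\times\lambda$. The function $f\circ F^n$ is the product of
$e(\ell(L_b^ny))$ and a function of $b$ of modulus at most $1$. The form
$\ell\circ L^n_b$ is nonzero, so its weight exceeds $w$ unless
$W_b(n,i)\neq0$. There are only countably many forms, so we may condition on
$b$ and use that $\mu$ is noisy:
$$
\Big|\int f\,dF^n\mu\Big|\le\beta\{b:\ W_b(n,i)\ne0\}+\varepsilon(w).
$$
By Proposition \ref{key} and shift invariance, the first term tends to $0$ in
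Ces\`aro mean. Since $w$ is arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{tower}
Let $F$ be a surjective solvable CA, in any dimension. If each of its layers is
dispersive for the uniform measure on the layers below it, then $F$ randomizes
every Gibbs measure.
\end{cor}

\begin{proof}
Let $F_0,\dots,F_s=F$ be the successive extensions, and let $\mu_l$ be the
projection of a Gibbs measure to the alphabet of $F_l$. All the layers are onto
by Lemma \ref{onto}, and $\mu_l$ is noisy by Lemma \ref{noisy}. Suppose that
$F_{l-1}$ randomizes $\mu_{l-1}$, which is trivial for $l=1$. Then $\lambda$ is
the only limit point of the Ces\`aro means of $\mu_{l-1}$, and Theorem
\ref{main} shows that $F_l$ randomizes $\mu_l$.
\end{proof}

\subsection{Dispersive layers.}

Let $d=1$. Call a layer \emph{expanding} if there is an interval
$I_0=[-\rho,\rho]$ with the following property for all $b$: if $L^t_by$
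vanishes on $I_0$ for every $t\ge0$, then $y=0$.

\begin{lem}\label{expanding}
An onto expanding layer is dispersive for every invariant measure $\nu$.
\end{lem}

\begin{proof}
By compactness there is $\tau$ such that, for all $b$, if $L_b^ty$ vanishes on
$I_0$ for $t\le\tau$, then $y$ vanishes on $[-\rho-1,\rho+1]$. Apply this at
other times and positions. By induction, if $L_b^ty$ vanishes on $I_0$ for
$t\le n\tau$, then $y$ vanishes on $[-\rho-n,\rho+n]$.

Put $q=\tau+1$ and $T=qa$. By duality and (E3), for every finite $I$,
$$
E_b(0,Q_a)\subset C:=\sum_{t<T}E_b(t,I_0),\qquad
E_b(T,I)\subset Z:=\sum_{t\ge T}E_b(t,I_0).
$$
For $0\le n\le\infty$, let $h_n(b)$ be the dimension of $E_b(0,I_0)$ modulo
$\sum_{1\le t\le n}E_b(t,I_0)$. The bounded functions $h_n$ decrease to
$h_\infty$. Adding the spaces $E_b(t,I_0)$ one at a time, from $t=T-1$ down to
$t=0$, and using (E3), we obtain
$$
\dim C=\sum_{t<T}h_{T-1-t}(G^tb),\qquad
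\dim\big((C+Z)/Z\big)=\sum_{t<T}h_\infty(G^tb).
$$
The difference of these numbers is $\dim(C\cap Z)$. Since $\nu$ is
$G$--invariant,
$$
\int\dim(C\cap Z)\,d\nu=\sum_{n<T}\int(h_n-h_\infty)\,d\nu=o(T),
$$
which proves the lemma.
\end{proof}

\begin{lem}\label{factor}
If an affine extension $F$ of $G$ is positively expansive, then its layer is
expanding and $G$ is positively expansive.
\end{lem}

\begin{proof}
For the first claim, compare the orbits of $(b,y)$ and $(b,0)$.

Let $\pi(b,y)=b$. Since $G(O)=\pi F\pi^{-1}(O)$ and both $F$ and $\pi$ are
open, $G$ is open. It is therefore locally injective: there is $\epsilon>0$
such that $Gb=Gb'$ and $\dist(b,b')\le\epsilon$ imply $b=b'$.

Because $F$ is conjugate to a one--sided subshift of finite type, there are
$0<\delta\le\epsilon$ and numbers $\epsilon_n\le\epsilon$ tending to $0$ with
the following property. Whenever $\dist(F^Nx,z)\le\delta$, some point $x'$
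satisfies $F^Nx'=z$ and $\dist(F^nx,F^nx')\le\epsilon_{N-n}$ for all $n\le N$.
In the subshift, $x'$ consists of the first $N$ symbols of $x$ followed by $z$.

Suppose that $\dist(G^nb,G^nb')\le\delta$ for all $n$. Take $x=(b,0)$, and let
$z$ be $F^Nx$ with its first component replaced by $G^Nb'$. The point
$b''=\pi(x')$ satisfies $G^Nb''=G^Nb'$ and $\dist(G^nb'',G^nb')\le\epsilon$ for
$n\le N$. Descending induction on $n$ gives $b''=b'$. Hence
$\dist(b,b')\le\epsilon_N$ for every $N$, and $b=b'$.
\end{proof}

\begin{thm}\label{exp}
A positively expansive solvable CA on $A^\ZZ$ randomizes every Markov measure
of full support, of any order. This holds in particular for every positively
expansive polynomial CA over a finite solvable group.
\end{thm}

\begin{proof}
The automaton is onto. By Lemmas \ref{onto} and \ref{factor}, applied from the
top layer down, all its layers are onto and expanding. They are dispersive by
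Lemma \ref{expanding}, so Corollary \ref{tower} applies.
\end{proof}

The theorems of Blanchard--Tisseur and of Lind can now be combined. Let $d=1$,
and let $\beta$ be a shift--ergodic measure that gives full measure to the
equicontinuity points of $G$. By \cite{BT}, $G^n\beta$ converges in Ces\`aro
mean to a measure $\beta_c$. Theorem \ref{main} and Lemma \ref{expanding} give
the following.

\begin{cor}\label{bt}
Let $G$ and $\beta$ be as above, let $F$ be an affine extension of $G$ with an
onto expanding layer, and let $\mu$ be a noisy measure with marginal $\beta$.
Then $F^n\mu$ converges in Ces\`aro mean to $\beta_c\times\lambda$.
\end{cor}

Finally we show that the hypothesis of dispersiveness loses nothing for linear
CA, that is, for layers over the one--letter alphabet. Say that a linear CA $L$
has a \emph{soliton} if $\ell\circ L^n=\ell\circ\sigma^z$ for some form
$\ell\ne0$, some $n\ge1$ and some $z\in\ZZ^d$. For $d=1$ the equivalence of (a)
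and (c) below is due to \cite{HST}.

\begin{pro}
For a surjective linear CA $L$ on $V^{\ZZ^d}$ the following are equivalent:
{\rm(a)} $L$ has no soliton; {\rm(b)} $L$ is dispersive; {\rm(c)} $L$
randomizes every Gibbs measure.
\end{pro}

\begin{proof}
Corollary \ref{tower} gives (b) $\Rightarrow$ (c). If $\ell$ is a soliton, take
a Bernoulli measure $\mu$ of full support that gives the letter $0$ a
probability close to $1$. Then $\int e(\ell(y))\,dL^{sn}\mu$ is a nonzero
number independent of $s$. So (c) $\Rightarrow$ (a).

Assume (a). Identify forms with row vectors over
$\FF_p[s_1^{\pm1},\dots,s_d^{\pm1}]$, the site $i$ corresponding to the
monomial $s^i$. Then $L$ is a matrix with nonzero determinant. Over a finite
extension $\mathbb K$ of $\FF_p(s_1,\dots,s_d)$ it is upper triangular in some
basis $e_1,\dots,e_k$, with eigenvalues $\theta_1,\dots,\theta_k$.

Consider divisors on the normalization of $\mathbb P^d$ in $\mathbb K$, with
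the norm $\|\sum n_PP\|=\sum|n_P|\deg P$. No $\dv\theta_l$ lies in the rational
span of the $\dv s_1,\dots,\dv s_d$. Otherwise some $\theta_l^ns^{-z}$ with
$n\ge1$ would have trivial divisor, and so be a root of unity. A power of $L$
would then have a monomial eigenvalue, which gives a soliton. The divisors
$\dv\theta_l$ are therefore at distance at least some $\gamma>0$ from the real
span.

Suppose that $E(0,Q_a)\cap E(qa,aj+Q_a)\neq0$. Then $s^{aj}uL^{qa}=u'$ for
nonzero forms $u,u'$ supported in $Q_a$. For the least $l$ with $ue_l\ne0$ we
get
$$
s^{aj}\,\theta_l^{qa}=(u'e_l)/(ue_l).
$$
The entries of $u$ and $u'$ are polynomials of degree at most $da$. So the
divisor of the right side has norm at most $Ca$, where $C$ depends only on $L$.
The divisor of the left side has norm at least $\gamma qa$. For $q>C/\gamma$
the intersection is therefore zero, and (b) holds.
\end{proof}

\medskip
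\noindent{\bf Examples}

Take $B=\FF_2$ and $V=\FF_2^2$, and define $U_b(u,v)=(u',v')$ by
$$
u'_i=u_i+b_i(v_{i-1}+v_{i+1}),\qquad v'_i=v_i+b_i(u'_{i-1}+u'_{i+1}).
$$
The map $U_b$ and its inverse both have radius $2$. The layer
$L_b=(\sigma^{-3}+\sigma^3)\circ U_b$ is onto. Its extreme coefficients have
rank at most $1$, so it is permutive on neither side. Let $n\ge5$ and suppose
that $y$ and $L_by$ vanish on $[-n,n]$. Then $U_by$ vanishes on $[-n+2,n-2]$,
hence on $[-n-3,n+3]$, so $y$ vanishes on $[-n-1,n+1]$. Thus the layer is
expanding, whatever the automaton $G$.

With $G=\sigma^{-1}+\sigma$ we obtain a nonlinear, nonpermutive, positively
expansive CA on eight letters, to which Theorem \ref{exp} applies. If $G$ has
equicontinuity points instead, we obtain a sensitive CA whose limit measures
are given by Corollary \ref{bt}.

Now keep $G=\sigma^{-1}+\sigma$ and use the layer
$(u_i,v_i)\mapsto(u_i+b_iu_{i+1},\,v_i+b_iv_{i-1})$. The resulting CA is
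surjective, nonlinear and sensitive. Taking for $b$ the indicator function of a
half--line shows that it is neither right nor left closing. Its jointly
periodic points are dense by Theorem \ref{dense}.

\medskip
\noindent{\bf Questions}

Does every positively expansive CA randomize Markov measures of full support?
Our proof uses linearity to show that a biased observation depends on few
initial sites, and we have no substitute for this in general.

Do the images of a Bernoulli measure converge in Ces\`aro mean under every
solvable CA, dispersive or not?

Does every surjective polynomial CA over the alternating group $A_5$ have dense
periodic points? This is the general conjecture for sixty letters.

\end{document}
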